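\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tT}{{\widetilde T}}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\tB}{{\widetilde B}}
\newcommand{\GG}{{\tG\times\tG}}
\newcommand{\bX}{\mathbf X}
\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\cv}{\mathcal V}
\newcommand{\cz}{\mathcal Z}
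\newcommand{\fm}{\mathfrak m}
\newcommand{\sK}{\mathsf K}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Equivariant $K$-theory of toroidal embeddings]
{Equivariant $K$-theory of arbitrary toroidal embeddings of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any toroidal embedding of a connected reductive group $G$, possibly
singular or non-complete, and let $X^+$ be the associated toric variety. We
decompose all the $G\times G$-equivariant $K$-groups of coherent sheaves on $X$,
and its equivariant topological $K$-ring, in terms of $K$-groups of $X^+$ with
supports. This corrects and extends a theorem of Uma on projective regular
compactifications. We show that Uma's formula holds if and only if the morphism
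from $X$ to the wonderful compactification is smooth, and we determine exactly
when the equivariant $K$-ring is free over its toric subring. We then give a
presentation and an integral basis for the ordinary $K$-ring of a projective
regular compactification. Finally, we show that the decomposition has no
analogue for algebraic vector bundles on singular embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$.
Fix a maximal torus $T$ of dimension $l$ in a Borel subgroup $B$, with Weyl group
$W$ and set of simple roots $\Delta$. Choose a central isogeny $\tG\to G$, with
kernel $\cz$, such that $\tG$ is the product of a torus and a simply connected
semisimple group. Let $\tT\subset\tB$ be the inverse images of $T\subset B$.

Write $\bX$ for the wonderful compactification of the adjoint group $G_{ad}$
\cite{dp}. A \emph{toroidal embedding} of $G$ is a normal $G\times G$-variety $X$
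which contains $G$ as a dense orbit, and for which $G\to G_{ad}$ extends to a
morphism $f:X\to\bX$. Such embeddings correspond bijectively to fans $\cf_+$ in
$X_*(T)\otimes\mathbb R$ whose support lies in the positive Weyl chamber
\cite[\S6.2]{bk}. We denote the toric variety of $\cf_+$ by $X^+$. The
\emph{regular compactifications} are the smooth complete toroidal embeddings.
They correspond to the smooth subdivisions of the chamber.

Bifet, De Concini and Procesi \cite{bdp} computed the rational equivariant
cohomology of regular embeddings orbit by orbit. For projective regular
compactifications, Uma \cite[Theorem 2.10]{u} obtained a $K$-theoretic version, in
the form of a direct sum indexed by the cones of $\cf_+$. Using a decomposition
$R(\tT)=\bigoplus_{I\subseteq\Delta}R(\tT)_I$ derived from the Steinberg basis,
Uma also proved that for the wonderful compactification
\begin{equation}\label{old}
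K_{\GG}(X)=\bigoplus_{I\subseteq\Delta}\ \prod_{\alpha\in I}(1-e^{\alpha})\cdot
K_{\tT}(X^+)\otimes R(\tT)_I
\end{equation}
(see \cite[Theorem 3.3]{u}, and Strickland \cite{str} for cohomology). The main
theorem of \cite{u2}, namely Theorem 2.2 in the numbering of the arXiv version,
asserts (\ref{old}) for every projective regular compactification over $\bc$. It
concludes that $K_{\GG}(X)$ is free of rank $|W|$ over
$K_{\tT}(X^+)\otimes R(\tG)$. Tchoudjem and Uma \cite[Theorem 1.1]{tu} state the
same formula for the topological $K$-theory of cellular toroidal embeddings.

The aim of this article is to find the form of this theorem which holds for all
toroidal embeddings. The statement has to change, because (\ref{old}) and the
freeness already fail after one blow-up of $\bX$. The principal ideals in
(\ref{old}) must be replaced by $K$-groups with supports. Let $X^+_I\subseteq X^+$
be the common zero scheme of the regular functions $e^\alpha$, $\alpha\in I$. In
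Section 2 we prove that
\begin{equation}\label{new}
K_n^{\GG}(X)\simeq\bigoplus_{I\subseteq\Delta}K_n^{\tT}(X^+_I)\otimes R(\tT)_I
\qquad(n\geq0)
\end{equation}
for the $K$-theory of coherent sheaves on \emph{every} toroidal embedding, in every
characteristic (Theorem \ref{main}). There is a similar formula for $G\times G$
itself (Corollary \ref{cormain}). Over $\bc$ we prove the corresponding
decomposition of the topological $K$-ring, with its multiplication, again for
every toroidal embedding (Theorem \ref{top}). Here odd $K$-groups do occur.

When $X$ is smooth, the groups $K_0^{\tT}(X^+_I)$ are monomial ideals of
$K_{\tT}(X^+)$, and (\ref{new}) describes $K_{\GG}(X)$ as a subring of
$K_{\tT}(X^+)\otimes R(\tT)$ (Theorem \ref{smooth}). For projective regular $X$
this description in degree zero can also be reached by regrouping the terms of
\cite[Theorem 2.10]{u}. We deduce that, for a regular compactification, the
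freeness asserted in \cite{u2} holds exactly when each simple root is nonzero on
only one ray of $\cf_+$ (Theorem \ref{free}).

In Section 3 we turn to the ordinary $K$-ring of a projective regular
compactification. We give a presentation, a basis over $\bz$, and a filtration
whose graded ring is governed by Schubert calculus (Theorem \ref{ord}). The
$K$-ring of the toric bundle $G\times^BX^+$ appears as a quotient of $K(X)$. Unless
$G$ is a torus, it is not the subring generated by $\Pic(X)$, contrary to
\cite[Theorem 3.1]{u2}. In Section 3.1 we show that (\ref{old}) holds if and only
if $f$ is smooth (Theorem \ref{wond}). Thus for semisimple $G$ it holds only for
the wonderful compactification.

Section 4 is an appendix on algebraic vector bundles, for which one might hope
that (\ref{new}) also holds when $X$ is singular. We disprove this by constructing
a projective toroidal compactification of $PGL_2\times\mathbb G_m$ whose
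Grothendieck group of equivariant vector bundles is uncountable
(Theorem \ref{huge}).

\subsection{Preliminaries on $K$-theory}

Schemes are separated and of finite type over $k$, and unadorned tensor products
of abelian groups are over $\bz$. If an affine group scheme $H$ acts on $Y$, then
$K_n^H(Y)$ is the $n$-th $K$-group of the category of equivariant coherent sheaves.
As in \cite{u2} we put $K_H(Y)=K_0^H(Y)$, which is a ring when $Y$ is smooth. We use
additivity, d\'evissage, localization sequences, homotopy invariance, descent
along torsors, and the isomorphism $K_n^H(H\times^{H'}Y)\simeq K_n^{H'}(Y)$ (see
\cite{qu,th}). We also use Merkurjev's theorem \cite{mer}: if $H$ is $\tG$ or $\GG$
and $Y$ is a quasi-projective $H$-variety, then
\begin{equation}\label{merk}
\bz\otimes_{R(H)}K_H(Y)\simeq K(Y).
\end{equation}

Put $R=R(\tT)$ and $S=R(\tG)=R^W$. For $I\subseteq\Delta$ let $P^I\supseteq\tB$ be the
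parabolic subgroup whose Levi subgroup $L^I\supseteq\tT$ has simple roots
$\Delta\setminus I$, and let $P^{I,-}$ be the opposite parabolic subgroup. Put
$R^I=R(L^I)=R^{W_{\Delta\setminus I}}$. For $v\in W$ let
$d(v)=\{\alpha\in\Delta: v\alpha<0\}$. By Steinberg's theorem \cite{st}, in the form
given in \cite[Lemma 1.10]{u}, there are elements $f_v\in R$ such that the $f_v$ with
$d(v)\subseteq I$ form an $S$-basis of $R^I$, for every $I$. Each $f_v$ is a sum of
$W$-conjugate characters, and $f_1=1$. Hence
\begin{equation}\label{stein}
R^J=\bigoplus_{I\subseteq J}R_I,\qquad\text{where}\quad
R_I=R(\tT)_I=\bigoplus_{d(v)=I}S\cdot f_v .
\end{equation}

\subsection{Preliminaries on toroidal embeddings}

Let $\ba$ be the affine space with coordinates indexed by $\Delta$, on which $\tT$
acts by the simple roots. Let $\ba_I$ be the subspace where the coordinates in $I$
vanish. Its open orbit $\ba_I^\circ\simeq\tT/Z^I$ contains the point $c_I$ whose other
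coordinates equal $1$. Here $Z^I$ is the scheme-theoretic centre of $L^I$. Recall
that $\ba$ is embedded in $\bX$ as an open subset of the closure of $T_{ad}$, and
that the $c_I$ represent the orbits of $\bX$. Let $\bX_I$ be the closure of the
orbit of $c_I$.

There is a morphism $p_I:\bX_I\to\tG/P^I$ which is invariant under the first factor
of $\GG$, is equivariant for the second, and sends $\ba_I$ to the base point
\cite[\S6.1]{bk}. For an $L^I$-module $M$ let $\ce_I(M)$ denote the vector bundle
$p_I^*(\tG\times^{P^I}M)$, as well as its pull-backs. For $I\subseteq J$ the
restriction of $p_I$ to $\bX_J$ factors through $p_J$. Therefore
\begin{equation}\label{compat}
[\ce_I(M)|_{\bX_J}]=[\ce_J(M|_{L^J})].
\end{equation}

Let $V$ be the non-degenerate locus of the Vinberg monoid of $\tG$ \cite{vi}. It
carries an action of $\Gamma=\GG\times\tT$. We need the following standard facts;
see also \cite[Appendix D]{dg} and \cite[\S4]{wa}, up to sign conventions.
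\begin{enumerate}
\item[(V1)] $V$ is a $\GG$-equivariant $\tT$-torsor over $\bX$. There is a smooth,
$\GG$-invariant and $\tT$-equivariant morphism $q:V\to\ba$, and $q^{-1}(\ba_I)$ is
the inverse image of $\bX_I$.
\item[(V2)] Over $T_{ad}\subset\ba$, the variety $V$ is the quotient of
$\tG\times\tT$ by the diagonal copy of the centre of $\tG$, and $q[g,t]$ is the image
$\bar t$ of $t$. The map $\bar t\mapsto[t,t]$ extends to a section $s$ of $q$, which
lifts the embedding $\ba\subset\bX$. In particular $(ut,t,u)\cdot s(x)=s(ux)$ for
$u,t\in\tT$.
\item[(V3)] The fibre $q^{-1}(c_I)$ is the $\GG$-orbit of $s(c_I)$, with stabilizer
$P^{I,-}\times_{L^I}P^I$.
\end{enumerate}
It follows that $q^{-1}(\ba_I^\circ)=\Gamma/H_I$, where
\begin{equation}\label{stab}
H_I=N_I\rtimes\{(zg,g,z): g\in L^I,\ z\in Z^I\}\simeq N_I\rtimes(L^I\times Z^I)
\end{equation}
and $N_I$ is the unipotent radical of $P^{I,-}\times P^I$.

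Let $Y$ be a $\tT$-scheme with an equivariant morphism $Y\to\ba$, written
$y\mapsto\bar y$. Put
\[
Y_I=Y\times_\ba\ba_I,\qquad X(Y)=(V\times_\ba Y)/\tT .
\]
Then $X(Y)$ is a $\GG$-scheme over $\bX$. The map $\iota(y)=[s(\bar y),y]$ identifies
$Y$ with the inverse image of $\ba\subset\bX$. Pull-back along the smooth projection
$V\times_\ba Y\to Y$, followed by descent, gives an exact functor $\phi^*$ from
$\tT$-equivariant coherent sheaves on $Y$ to $\GG$-equivariant coherent sheaves on
$X(Y)$.

If $Y=X^+$, then $X(Y)$ is a normal variety, and by (V2) it contains $X(T)=G$. It is
thus a toroidal embedding with fan $\cf_+$, so that
\[
X=X(X^+).
\]
This way of building $X$ goes back to De Concini and Procesi \cite{dp1}; see also
\cite{bdp,mt}. For a cone $\tau\in\cf_+$ we write $U_\tau\subseteq X^+$ for the affine
chart, $O_\tau$ for its closed orbit, and $\tT_\tau$ for the stabilizer of the
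points of $O_\tau$.

\section{Equivariant $K$-theory of toroidal embeddings}

Let $Y\to\ba$ be as above and let $M$ be an $L^I$-module. The functor
$\cg\mapsto\phi^*\cg\otimes\ce_I(M)$, followed by direct image from $X(Y_I)$ to
$X(Y)$, is exact in $\cg$ and in $M$. By additivity it induces homomorphisms
\[
\Theta_I:K_n^{\tT}(Y_I)\otimes R^I\longrightarrow K_n^{\GG}(X(Y)).
\]

\begin{theorem}\label{main}
For every $\tT$-scheme $Y$ over $\ba$ and every $n\geq0$, the maps $\Theta_I$ induce
an isomorphism
\[
\Theta:\bigoplus_{I\subseteq\Delta}K_n^{\tT}(Y_I)\otimes R_I
\stackrel{\sim}{\longrightarrow}K_n^{\GG}(X(Y)).
\]
\end{theorem}

\begin{proof}
Suppose first that $Y\to\ba$ factors through an orbit $\ba_J^\circ$, and let $F$ be
the fibre over $c_J$. Then
\[
Y=\tT\times^{Z^J}F,\qquad V\times_\ba Y=\Gamma\times^{H_J}F,
\]
where $H_J$ acts on $F$ through $Z^J$. Hence $K_n^{\tT}(Y)=K_n^{Z^J}(F)$ and
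$K_n^{\GG}(X(Y))=K_n^{H_J}(F)$.

The subgroups $N_J$ and $L^J$ of $H_J$ act trivially on $F$. Taking successive
$N_J$-invariants, and then successive $L^J$-socles, we see that every
$H_J$-equivariant coherent sheaf on $F$ has a finite filtration with quotients of
the form $\bigoplus_M\cg_M\otimes M$. Here $M$ runs over the simple $L^J$-modules,
the $\cg_M$ are $Z^J$-equivariant, and $N_J$ acts trivially. Sheaves of this form
are closed under subquotients and finite sums. So d\'evissage gives
\[
K_n^{\GG}(X(Y))=K_n^{Z^J}(F)\otimes R(L^J)=K_n^{\tT}(Y)\otimes R^J.
\]
Now $Y_I=Y$ if $I\subseteq J$, and $Y_I$ is empty otherwise. For $I\subseteq J$ the
restriction of $\phi^*\cg\otimes\ce_I(M)$ to $F$ is $\cg|_F\otimes M$, where $H_J$
acts on $M$ through its second projection to $P^J\subseteq P^I$. By (\ref{stab}),
$\Theta_I$ is therefore the tensor product of the identity with the inclusion
$R^I\subseteq R^J$. Thus $\Theta$ is bijective by (\ref{stein}).

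In general we use induction on the number of orbits of $\ba$ which meet the image
of $Y$. Choose $J$ maximal such that $Y'=Y_J$ is nonempty. Then $Y'$ lies over
$\ba_J^\circ$, and the image of $Y''=Y\setminus Y'$ meets fewer orbits. The functors
which define $\Theta_I$ commute with direct image from $Y'$ and with restriction to
$Y''$. They therefore map the localization sequence of $Y'_I\subseteq Y_I$ to that of
$X(Y')\subseteq X(Y)$. The first sequence stays exact after tensoring with the free
abelian group $R_I$. Summing over $I$ and applying the five lemma completes the
proof.
\end{proof}

\begin{corollary}\label{cormain}
Formula \textup{(\ref{new})} holds for every toroidal embedding $X$ of $G$. Moreover,
\[
K_n^{G\times G}(X)\simeq\bigoplus_{I\subseteq\Delta}K_n^{T}(X_I^+)\otimes(R_I\cap R(T))
\qquad(n\geq0).
\]
\end{corollary}

\begin{proof}
For the first assertion take $Y=X^+$. Since $\cz$ acts trivially on $X^+$ and
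$\cz\times\cz$ acts trivially on $X$, the equivariant $K$-groups are graded by the
characters of these diagonalizable groups. The module $R_I$ is also graded by the
characters of $\cz$, because each $f_v$ is homogeneous. If $a$ and $\xi$ have degrees
$\chi$ and $\chi'$, then by (V2) the element $\Theta_I(a\otimes\xi)$ has degree
$(ut,t)\mapsto\chi(u)\chi'(t)$. It remains to take the parts of degree zero.
\end{proof}

We next describe the ring structure when $X$ is smooth. Put $A=K_{\tT}(X^+)$. For a
ray $\rho$ let $D_\rho\subset X^+$ be its divisor, and for a cone $\tau$ put
\[
x_\tau=[\co_{\overline{O_\tau}}]=\prod_{\rho\subseteq\tau}\bigl(1-[\co(-D_\rho)]\bigr)\in A.
\]
We define ideals of $A$ by
\[
\ci_I=\bigl(x_\tau:\ \tau\in\cf_+,\ \tau\not\subseteq\alpha^\perp
\text{ for all }\alpha\in I\bigr).
\]
Note that $\ci_\emptyset=A$ and $\ci_I\ci_J\subseteq\ci_{I\cup J}\subseteq\ci_I$. We write
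the elements of $\tT\times\tT$ as $(ut,t)$. Such an element acts on $\iota(X^+)$
through $u$, so that $K_{\tT\times\tT}(X^+)=A\otimes R$.

\begin{theorem}\label{smooth}
Let $X$ be a smooth toroidal embedding. The ring homomorphism
$\iota^*:K_{\GG}(X)\to A\otimes R$ is injective, and identifies
\begin{equation}\label{ideal}
K_{\GG}(X)=\bigoplus_{I\subseteq\Delta}\ci_I\otimes R_I
=\bigoplus_{v\in W}\ci_{d(v)}\otimes S f_v .
\end{equation}
An element $\chi=\sum m_\mu e^\mu$ of the second copy of $R(\tG)$ maps to
$1\otimes\chi$. The same element of the first copy maps to
$\delta(\chi)=\sum m_\mu e^\mu\otimes e^\mu$.
\end{theorem}

\begin{proof}
The map $y\mapsto(s(\bar y),y)$ is a section of the flat morphism
$V\times_\ba X^+\to X^+$. So it is Tor-independent of any sheaf which is locally a
sum of copies of the pull-back of a sheaf $\cg$ on $X^+$. It is equivariant for
$(ut,t)\mapsto(ut,t,u)\in\Gamma$, and $p_I$ is constant on $\ba_I$. Hence, if
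$i:X_I^+\to X^+$ is the inclusion,
\begin{equation}\label{res}
\iota^*\Theta_I(a\otimes\xi)=i_*a\otimes\xi .
\end{equation}
By Theorem \ref{main} it suffices to show that $i_*$ is injective with image $\ci_I$.

The group $K_n^{\tT}(O_\tau)=R(\tT_\tau)\otimes K_n(k)$ is a quotient of
$R\otimes K_n(k)$. By localization and induction, the group $K_n^{\tT}$ of any
locally closed union of orbits is thus generated by the products of
$R\otimes K_n(k)$ with the classes of its orbit closures. This shows that the image
of $i_*$ is $\ci_I$, because $O_\tau\subseteq X_I^+$ if and only if no $\alpha\in I$
vanishes on $\tau$. It also shows that
$K_1^{\tT}(X^+)\to K_1^{\tT}(X^+\setminus X_I^+)$ is onto, so $i_*$ is injective.
The last assertions follow by evaluating $\chi$ at $t$ and at $ut$.
\end{proof}

The summand $I=\emptyset$ of (\ref{ideal}) is the subring $A\otimes S$ considered in
\cite{u2}.

\begin{theorem}\label{free}
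For a regular compactification $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $K_{\GG}(X)$ is a free $A\otimes S$-module of rank $|W|$.
\item[(b)] $K_{\GG}(X)$ is a projective $A\otimes S$-module.
\item[(c)] For each $\alpha\in\Delta$ exactly one ray $\rho_\alpha$ of $\cf_+$ is not
contained in $\alpha^\perp$.
\end{enumerate}
In that case $\ci_I$ is generated by $\prod_{\alpha\in I}x_{\rho_\alpha}$. For
semisimple $G$, condition \textup{(c)} says that the chamber is not subdivided.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Let $\fm\subset A$ be the kernel of the rank. The
determinant $\det:A\to\Pic_{\tT}(X^+)$ is additive and satisfies
\begin{equation}\label{det}
\det(ab)=\rk(a)\det(b)+\rk(b)\det(a),\qquad \det(x_\rho)=D_\rho .
\end{equation}
The $D_\rho$ are linearly independent in $\Pic_{\tT}(X^+)$, since invariant rational
functions are constant. Assume (b), and write $\ci_\alpha$ for $\ci_{\{\alpha\}}$. The
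summand $\ci_\alpha\otimes Sf_{s_\alpha}$ of (\ref{ideal}) is projective, so
$\ci_\alpha$ is a projective $A$-module. Its localization at $\fm$ is a free ideal,
hence principal. So the abelian group $\ci_\alpha/\fm\ci_\alpha$ has rank at most one.
By (\ref{det}) the $x_\rho$ with $\rho\not\subseteq\alpha^\perp$ are linearly
independent in this group. There is at least one such ray, and (c) follows.

Assume (c). The face of the chamber on which all the simple roots other than
$\alpha$ vanish is a union of cones, so it contains $\rho_\alpha$. Hence the
$\rho_\alpha$ are distinct, and $\ci_I$ is generated by
$\prod_{\alpha\in I}x_{\rho_\alpha}$. Every maximal cone contains all the
$\rho_\alpha$, so this product has nonzero restriction to each fixed point of $X^+$.
Restriction to the fixed points embeds $A$ in a product of copies of the domain
$R$ \cite[Theorem 6.2]{vv}. Thus $\ci_I\simeq A$, and (a) follows from (\ref{ideal}).
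\end{proof}

\subsection{Topological $K$-theory}

Here $k=\bc$. We choose maximal compact subgroups $\tT_c\subset\tG_c$, and hence
$\Gamma_c\subset\Gamma$. We write $\sK_H^*$ for representable $\bz/2$-graded
topological $K$-theory, equivariant for $H_c$ \cite{se}.

Let $C\subseteq\ba$ be a locally closed union of orbits, and let $\Omega$ be a stable
open set in which $C$ is closed. For a space $Y$ over $\ba$ let $Y_C$ be the inverse
image of $C$, and put
\[
\sK^*(Y;C)=\sK^*(Y_\Omega,Y_{\Omega\setminus C}).
\]
By excision this does not depend on $\Omega$, and it can be computed in any
invariant neighbourhood of $Y_C$. A closed stable subset $C'\subseteq C$ gives a
long exact sequence relating the groups of $C'$, $C$ and $C\setminus C'$.

Let $\widehat X=V\times_\ba X^+$. It retracts equivariantly onto a principal
$\tT_c$-bundle over $X$, so $\sK^*_\Gamma(\widehat X)=\sK^*_{\GG}(X)$. Extend $\ce_I(M)$
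to an invariant tubular neighbourhood of $\bX_I$. Any two equivariant extensions
of a bundle from a closed invariant subset are isomorphic near that subset.
Hence multiplication by $\ce_I(M)$ is well defined on
$\sK^*_\Gamma(\widehat X;C\cap\ba_I)$. Pulling back from $X^+$, multiplying, and
enlarging the support, we obtain maps
\[
\Theta_I:\sK^*_{\tT}(X^+;C\cap\ba_I)\otimes R^I\longrightarrow\sK^*_\Gamma(\widehat X;C)
\]
which commute with the long exact sequences.

\begin{theorem}\label{top}
For every complex toroidal embedding $X$ the maps $\Theta_I$ induce an isomorphism
\[
\bigoplus_{I\subseteq\Delta}\sK^*_{\tT}(X^+,X^+\setminus X_I^+)\otimes R_I
\stackrel{\sim}{\longrightarrow}\sK^*_{\GG}(X).
\]
Write $f_vf_{v'}=\sum_wa^w_{v,v'}f_w$, with $a^w_{v,v'}\in S$ and
$d(w)\subseteq d(v)\cup d(v')$. Then the product is
\[
(a\otimes f_v)\cdot(a'\otimes f_{v'})=\sum_w aa'\otimes a^w_{v,v'}f_w ,
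\]
where in the $w$-th term the support of $aa'$ is enlarged from
$X^+_{d(v)\cup d(v')}$ to $X^+_{d(w)}$.
\end{theorem}

\begin{proof}
The product formula follows from the definition and (\ref{compat}). We show that
\[
\bigoplus_I\sK^*_{\tT}(X^+;C\cap\ba_I)\otimes R_I\longrightarrow\sK^*_\Gamma(\widehat X;C)
\]
is bijective for every $C$; the theorem is the case $C=\ba$. By the five lemma we
may take $C=\ba_J^\circ$ and $\Omega=\bc^J\times C$. In view of (\ref{stein}) and
(\ref{compat}), we must then prove that
\begin{equation}\label{local}
\Theta_J:\sK^*_{\tT}(X^+;C)\otimes R^J\longrightarrow\sK^*_\Gamma(\widehat X;C)
\end{equation}
is bijective.

A $\Gamma_c$-invariant Riemannian metric on $V$ defines a connection for the
submersion $q$. Consider parallel transport along the segments from $(0,c)$ to
$(x,c)$ in $\Omega$. It gives a $\Gamma_c$-equivariant homeomorphism, over $\Omega$,
from a neighbourhood of $V_C$ in $V_C\times_C\Omega$ onto a neighbourhood of $V_C$ in
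$V_\Omega$. This homeomorphism is the identity on $V_C$. After base change to $X^+$
and excision, we may therefore replace $\widehat X_\Omega$ in (\ref{local}) by
$V_C\times_CX^+_\Omega$, and $\ce_J(M)$ by its pull-back from $V_C$. By the exact
sequence of a pair, it now suffices to show that
\begin{equation}\label{kun}
\sK^*_{\tT}(Y)\otimes R^J\longrightarrow\sK^*_\Gamma(V_C\times_CY)
\end{equation}
is bijective for every $\tT$-stable open subset $Y$ of $X^+_\Omega$.

By the Mayer--Vietoris sequence we may assume that $Y=U_\tau$. The cone $\tau$ is
orthogonal to $\Delta\setminus J$. So a cocharacter in its relative interior
contracts $U_\tau$ onto $O_\tau$, equivariantly and over $C$, and we may replace $Y$
by $O_\tau$. By (\ref{stab}),
\[
V_C\times_CO_\tau=\Gamma/\bigl(N_J\rtimes(L^J\times\tT_\tau)\bigr).
\]
This stabilizer meets $\Gamma_c$ in its maximal compact subgroup
$(L^J\times\tT_\tau)_c$. By Mostow's theorem \cite{mo}, the homogeneous space is then
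a $\Gamma_c$-equivariant vector bundle over $\Gamma_c/(L^J\times\tT_\tau)_c$. Thus both
sides of (\ref{kun}) equal $R(\tT_\tau)\otimes R(L^J)$, placed in even degree, and the
map is the identity.
\end{proof}

\begin{example}
For singular $X$ the groups with supports need not be ideals of
$\sK^*_{\tT}(X^+)$. Let $G=PGL_2^3$, use the simple roots
$\alpha_1,\alpha_2,\alpha_3$ as coordinates, and take $X^+=U_\sigma$, where $\sigma$ is
spanned by $(1,0,0)$, $(1,0,1)$, $(0,1,0)$ and $(0,1,1)$. For
$I=\{\alpha_1,\alpha_2\}$, the complement of $X_I^+$ is the union of the charts of the
faces $\sigma_i=\sigma\cap\alpha_i^\perp$, $i=1,2$, and these charts meet in $T$. So
the complement has a class equal to $1-e^{\alpha_3}$ on the first chart and to $0$ on
the second. This class does not come from $\sK^0_{\tT}(X^+)=R$, because both groups
$\tT_{\sigma_i}$ contain the third factor of $\tT$. Hence $\sK^1_{\GG}(X)\neq0$,
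although $\sK^1_{\tT}(X^+)=0$.
\end{example}

\section{Ordinary $K$-ring of a regular compactification}

In this section $k$ is again arbitrary and $X$ is a projective regular
compactification. Let $\cf_+(l)$ be the set of maximal cones. We first find bases
of the ideals $\ci_I$, by the usual shelling argument for fans.

For each $I$ choose a generic vector $\nu\in X_*(T)\otimes\mathbb R$ on which the
roots of $I$ are negative and the other simple roots are positive. For
$\sigma\in\cf_+(l)$, expand $\nu$ in the primitive generators of $\sigma$. Let
$\tau_I(\sigma)$ be the face spanned by the generators with negative coefficient.

\begin{lemma}\label{basis}
The elements $x_{\tau_I(\sigma)}$, $\sigma\in\cf_+(l)$, form a basis of $\ci_I$ over $R$.
\end{lemma}

\begin{proof}
Let $y$ lie in the relative interior of a cone $\gamma$, and let $\varepsilon>0$ be
small. Then $y+\varepsilon\nu$ lies in the chamber if and only if
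$O_\gamma\subseteq X_I^+$. In that case it lies in the interior of a unique maximal
cone $\sigma$, which is characterized by $\tau_I(\sigma)\subseteq\gamma\subseteq\sigma$.
So $X_I^+$ is the disjoint union of the affine spaces
$C_\sigma=\overline{O_{\tau_I(\sigma)}}\cap U_\sigma$, on which $\tT$ acts linearly.

An ample line bundle gives a strictly convex function $h=\max_\sigma h_\sigma$ on
the chamber, where $h_\sigma$ is linear and agrees with $h$ exactly on $\sigma$.
Suppose that the closure of $C_\sigma$ meets $C_{\sigma'}$, with $\sigma'\neq\sigma$.
Then $\tau_I(\sigma)\subseteq\sigma'$. For $y$ in the relative interior of
$\tau_I(\sigma)$ we have $h_\sigma(y)=h_{\sigma'}(y)$ and
$h_\sigma(y+\varepsilon\nu)>h_{\sigma'}(y+\varepsilon\nu)$. Hence
$h_\sigma(\nu)>h_{\sigma'}(\nu)$. Ordering the cells by $h_\sigma(\nu)$ therefore
filters $X_I^+$ by closed subsets. The localization sequences of this filtration
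are short exact, as in the proof of Theorem \ref{smooth}, and
$K_{\tT}(C_\sigma)=R$. So the classes of the cell closures form a basis of
$K_{\tT}(X_I^+)\simeq\ci_I$.
\end{proof}

Let $X^v\subseteq G/B$ be the opposite Schubert variety of codimension $\ell(v)$, and
let $\co^v\in K(G/B)$ be the class of its structure sheaf. In the Chow ring write
$[X^v][X^{v'}]=\sum_wc^w_{v,v'}[X^w]$. Only those $w$ with
$d(w)\subseteq d(v)\cup d(v')$ occur. Let $\cl(\mu)=\tG\times^{\tB}k_\mu$, and put
$\bar\ci_I=\bz\otimes_S\ci_I$. By (\ref{merk}), $\bar\ci_\emptyset=K(G\times^BX^+)$.

\begin{theorem}\label{ord}
The group $\cm=\bigoplus_{v\in W}\ci_{d(v)}\otimes\co^v$ is a subring of
$A\otimes K(G/B)$, and the following hold.
\begin{enumerate}
\item[(i)] $K(X)$ is the quotient of $\cm$ by the relations
\[
\sum_\mu m_\mu\,e^\mu\otimes[\cl(\mu)]=\sum_\mu m_\mu ,
\]
where $\sum m_\mu e^\mu$ runs over a set of generators of the ring $R(\tG)$.
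\item[(ii)] The images of the ideals
$F^p\cm=\bigoplus_{\ell(v)\geq p}\ci_{d(v)}\otimes\co^v$ form a multiplicative
filtration of $K(X)$, with
\[
\gr K(X)=\bigoplus_{v\in W}\bar\ci_{d(v)}\cdot[X^v],\qquad
a[X^v]\cdot a'[X^{v'}]=\sum_wc^w_{v,v'}\,aa'\,[X^w].
\]
In particular $K(X)/F^1K(X)\simeq K(G\times^BX^+)$.
\item[(iii)] The elements $f_w\,x_{\tau_{d(v)}(\sigma)}\otimes\co^v$, for $v,w\in W$ and
$\sigma\in\cf_+(l)$, give a basis of $K(X)$ over $\bz$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply (\ref{merk}) to (\ref{ideal}), one copy of $S$ at a time. We have
$\bz\otimes_SR^I=K(\tG/P^I)$, and $\ci_J\subseteq\ci_I$ for $I\subseteq J$. So the
quotient of $K_{\GG}(X)$ by the augmentation ideal of the second copy is the subring
\[
\bigoplus_I\ci_I\otimes(\bz\otimes_SR_I)=\sum_I\ci_I\otimes K(\tG/P^I)
\]
of $A\otimes K(G/B)$. The $\co^v$ with $d(v)\subseteq I$ form a basis of $K(\tG/P^I)$.
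Hence this subring is $\cm$. The first copy of $S$ acts through $\delta$, which
gives (i).

The filtration $F^p\cm$ is induced by the filtration of $K(G/B)$ by codimension.
The latter is multiplicative, and its graded ring is the Chow ring. Since
$[\cl(\mu)]-1$ has positive filtration, $\delta(\chi)$ acts on
\[
F^p\cm/F^{p+1}\cm=\bigoplus_{\ell(v)=p}\ci_{d(v)}
\]
as multiplication by $\chi\in A$. By Lemma \ref{basis} and (\ref{stein}), this
$S$-module is free, with basis the elements $f_w\,x_{\tau_{d(v)}(\sigma)}$. The
filtration of $\cm$ thus splits as a filtration of modules over the first copy of
$S$. Consequently $\bz\otimes_S-$ commutes with passage to the graded ring. This
proves (ii) and (iii).
\end{proof}

\begin{example}
Let $G=PGL_2$ and $X=\bp^3$. Then $A=\bz[L^{\pm1}]$ with $L^2=e^\alpha$. If $p$ is the
class of a point of $\bp^1$, then $\cm=A\oplus A\gamma$, where $\gamma=(1-L^2)\otimes p$
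and $\gamma^2=0$. The relation in (i) is $L(1-p)+L^{-1}(1+p)=2$, that is,
$\gamma=-(L-1)^2$. We recover $K(\bp^3)=\bz[L]/(L-1)^4$.
\end{example}

\begin{remark}
In \cite[Theorem 3.1]{u2}, which extends \cite[Theorem 3.12]{u}, the subring of
$K(X)$ generated by $\Pic(X)$ is identified with $K(G\times^BX^+)$. This is impossible
unless $G$ is a torus. Indeed, for an ample line bundle $\cl$, the nilpotent element
$[\cl]-1$ has a nonzero power of exponent $\dim X=2\dim G/B+l$. In $K(G\times^BX^+)$,
on the other hand, any product of more than $\dim G/B+l$ nilpotent elements
vanishes. The discrepancy arises because the first copy of $R(\tG)$ acts by
$\delta(\chi)$, which agrees with $\chi\otimes1$ only on the graded ring.
\end{remark}

\subsection{Relation with the $K$-ring of the wonderful compactification}

We now determine the exact range of validity of (\ref{old}). Conditions (b) and (c)
below would follow from the presentations stated in
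\cite[Theorems 3.2 and 3.3]{u2}.

\begin{theorem}\label{wond}
For a projective regular compactification $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] The equality \textup{(\ref{old})} holds in $A\otimes R$.
\item[(b)] The ring $K_{\GG}(X)$ is generated by $f^*K_{\GG}(\bX)$ and the classes of
equivariant line bundles.
\item[(c)] The ring $K(X)$ is generated by $f^*K(\bX)$ and the classes of line bundles.
\item[(d)] The morphism $f:X\to\bX$ is smooth.
\end{enumerate}
For semisimple $G$ these conditions hold only when $G=G_{ad}$ and $X=\bX$.
\end{theorem}

\begin{proof}
Put $\lambda_I=\prod_{\alpha\in I}(1-e^\alpha)$, and let
\[
\ck=K_{\GG}(X),\qquad \ck'=\bigoplus_I\lambda_IA\otimes R_I .
\]
Theorem \ref{main} and formula (\ref{res}) apply also to $Y=\ba$. They show that
$f^*K_{\GG}(\bX)=\bigoplus_I\lambda_IR\otimes R_I$. So $\ck'$ is the subring of $\ck$
generated by $f^*K_{\GG}(\bX)$ and $A\otimes1$. The ring $A$ is generated by line
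bundles. Conversely, every equivariant line bundle on $X$ has its class in
$A\otimes S$. Indeed, on the open orbit it is given by a character of the
stabilizer $\{(zg,g)\}\simeq\cz\times\tG$. There it agrees with some
$\phi^*(e^\mu)\otimes\chi$, with $\chi$ a character of $\tG$, and the two bundles differ
by a combination of the boundary divisors $\phi^*D_\rho$. Hence (a) and (b) both say
that $\ck=\ck'$.

Every line bundle on $X$ can be linearized, since $\Pic(\tG)=0$. So by (\ref{merk}),
condition (c) says that $Q=\ck/\ck'$ satisfies $Q=\mathfrak aQ$, where $\mathfrak a$ is
the augmentation ideal of $R(\GG)$. In particular (b) implies (c).

Assume (c). Let $\mathfrak n\subset\ck'$ and $\mathfrak b\subset A\otimes S$ be the
kernels of the rank. The image of $\mathfrak a$ lies in $\mathfrak n$, so
$Q=\mathfrak nQ$. The ideal $\mathfrak n$ is generated by $\mathfrak b$ and the finitely
many elements $\lambda_{d(v)}\otimes f_v$ with $v\neq1$. Their squares
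$\lambda_{d(v)}\cdot(\lambda_{d(v)}\otimes f_v^2)$ lie in $\mathfrak b\ck'$. So a power of
$\mathfrak n$ lies in $\mathfrak b\ck'$, and $Q=\mathfrak bQ$. By (\ref{ideal}), the
$A\otimes S$-module $Q$ has $(\ci_\alpha/\lambda_\alpha A)\otimes S$ as a direct summand
for each $\alpha\in\Delta$. We conclude that
\[
\ci_\alpha=\lambda_\alpha A+\fm\,\ci_\alpha .
\]
Apply (\ref{det}), and let $v_\rho$ be the primitive generator of a ray $\rho$. We
find that each $D_\rho$ with $\rho\not\subseteq\alpha^\perp$ is an integer multiple of
$\sum_{\rho'}\langle\alpha,v_{\rho'}\rangle D_{\rho'}$. So there is only one such ray
$\rho_\alpha$, and $\langle\alpha,v_{\rho_\alpha}\rangle=1$. The simple roots thus belong
to the dual basis of every maximal cone, and $X^+\to\ba$ is a coordinate projection
on every maximal chart. Since $q$ is smooth and surjective, $f$ is smooth if and
only if $X^+\to\ba$ is smooth. This proves (d). If $G$ is semisimple, it also shows
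that $\Delta$ is a basis of $X^*(T)$ and that $X^+=\ba$.

Finally, assume (d). Then the divisor of $e^\alpha$ in $X^+$ is smooth. So each
maximal cone has exactly one ray outside $\alpha^\perp$, and $\alpha$ takes the value $1$
on its generator. Two adjacent maximal cones share this ray, because their common
facet meets the interior of the chamber. Hence there is only one such ray
$\rho_\alpha$ in $\cf_+$, and $x_{\rho_\alpha}$ is a unit multiple of $1-e^\alpha$. By
Theorem \ref{free} we get $\ci_I=\lambda_IA$, which is (a).
\end{proof}

\begin{example}
The failure of (\ref{old}) can be confirmed by counting Betti numbers. Let $k=\bc$
and $G=PGL_2\times PGL_2$. Let $X$ be the blow-up of $\bX=\bp^3\times\bp^3$ along its
closed orbit $(\bp^1)^4$. The ring $K(\bX)$ is generated by line bundles. So
(\ref{old}) would imply that $K(X)$ is generated by line bundles, and hence that
$H^*(X,\mathbb Q)$ is generated in degree $2$. But $b_2(X)=3$, whereas
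$b_4(X)=3+4>6$.

The step that fails in \cite{u2} is the proof of Lemma 2.3. It imposes the
congruence attached to $\alpha$ on all the maximal cones, whereas only the cones with
a facet in $\alpha^\perp$ carry such a congruence.
\end{example}

\section{Appendix: vector bundles on singular embeddings}

Gubeladze \cite{gu} showed that the ordinary Grothendieck group of vector bundles
on a singular projective toric variety can be uncountable. We show that for group
embeddings this happens even equivariantly, although there are only finitely many
orbits.

Let $k=\bc$ and $G=PGL_2\times\mathbb G_m$, so that
$X^*(T)=\bz\alpha\oplus\bz\beta$ with $\beta$ the identity character of
$\mathbb G_m$. Put
\[
y_0=e^{3\beta-\alpha},\quad y_1=e^{\beta},\quad y_2=e^{\alpha-\beta},\quad
y_3=e^{2\alpha-3\beta}.
\]
These functions generate the coordinate ring $\Lambda$ of the cone $U$ over the
twisted cubic. The function $z=e^\alpha=y_0y_3=y_1y_2$ is regular on $U$. So $U=X^+$
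for a toroidal embedding $X$ of $G$, and the zero set of $z$ is $U\setminus T$.

\begin{theorem}\label{huge}
The Grothendieck group of $\GG$-equivariant vector bundles on $X$ is uncountable.
The same holds for a projective toroidal compactification of $G$ which contains $X$.
\end{theorem}

By \cite{ahw}, the $K$-groups of $\tT$-equivariant vector bundles on $U$ are
$R\otimes K_n(\bc)$. They map onto those of $T$, so the Grothendieck group of
equivariant perfect complexes supported on $U\setminus T$ embeds in $R$. Thus the
right side of (\ref{new}), formed with perfect complexes and $n=0$, is countable,
and the analogue of (\ref{new}) for vector bundles is false.

\begin{proof}
Take $\tG=SL_2\times\mathbb G_m$. Then $V$ is the product of $\mathbb G_m$ with the
variety of nonzero $2\times2$ matrices $g$. We have $q=\det g$ and
$s(z)=\mathrm{diag}(z,1)$.

\emph{An additive invariant.} Let $E_{ij}$ be the matrix units and let
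$H=E_{11}-E_{22}$. The elements
\[
\se=(zE_{12},E_{12}),\qquad\sff=(E_{21},zE_{21}),\qquad(H,H)
\]
of $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)\otimes_\bc\Lambda$ lie in the Lie algebra of
the stabilizer of $s(z)$. They therefore act $\Lambda$-linearly on $\iota^*\cv$, for
every equivariant vector bundle $\cv$ on $X$. Let
$\mathfrak p=(y_0,y_1,y_2,y_3)\subset\Lambda$. Since $[\se,\sff]=z(H,H)$ and
$z\in\mathfrak p^2$, the operators $\se$ and $\sff$ commute on the free module
$\iota^*\cv/\mathfrak p^2\iota^*\cv$ over $\Lambda/\mathfrak p^2$.

In a basis of this module write $\se=\se_0+\se_1$ and $\sff=\sff_0+\sff_1$, where
$\se_0,\sff_0$ are constant matrices and $\se_1,\sff_1$ have entries in
$\mathfrak p/\mathfrak p^2$. Then
\begin{equation}\label{comm}
[\se_0,\sff_0]=0,\qquad[\se_0,\sff_1]+[\se_1,\sff_0]=0 .
\end{equation}
For matrices $a,b$ with entries in $\mathfrak p/\mathfrak p^2$ put
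$\langle a,b\rangle=\sum_{i,j}a_{ij}\wedge b_{ji}$. This pairing is antisymmetric and
is invariant under conjugation by constant matrices. Define
\[
c(\cv)=\langle\se_1,\sff_1\rangle\in{\textstyle\bigwedge^2}(\mathfrak p/\mathfrak p^2).
\]
A constant change of basis does not alter $c(\cv)$. Conjugation by $1+a$, where $a$
has entries in $\mathfrak p/\mathfrak p^2$, adds $[a,\se_0]$ to $\se_1$ and $[a,\sff_0]$ to
$\sff_1$. So it changes $c(\cv)$ by
\[
\langle a,[\se_0,\sff_1]+[\se_1,\sff_0]\rangle-\langle a,\ad(\se_0)\ad(\sff_0)a\rangle .
\]
The first term vanishes by (\ref{comm}). The operators $\ad(\se_0)$ and $\ad(\sff_0)$
are skew-adjoint and commute, so their product is self-adjoint, and the second
term vanishes by antisymmetry. Thus $c(\cv)$ is well defined. Using bases adapted to
a subbundle, we see that $c$ is additive on short exact sequences.

\emph{A family of bundles.} For $t\in\bc$ consider the maps $a:M_0\to M_1$ and
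$b:M_1\to M_0$ between free $\Lambda$-modules of rank two given by
\[
a=\begin{pmatrix}ty_0&(t-1)y_1\\ y_1&y_2\end{pmatrix},\qquad
b=\begin{pmatrix}y_3&(1-t)y_2\\ -y_2&ty_1\end{pmatrix}.
\]
The relations $y_0y_2=y_1^2$ and $y_1y_3=y_2^2$ give $ab=ba=z$. We combine this matrix
factorization with that of the determinant, as in Kn\"orrer's construction
\cite{kn}. Let $E$ and $E'$ be the standard representations of the two copies of
$SL_2$, with bases $w_1,w_2$ and $w_1',w_2'$. On $V\times_\ba U$ we have the
tautological map $g:E'\to E$, with $\det g=z$, and its adjugate $g^*:E\to E'$. Let
$\cv_t$ be the cokernel of the map
\begin{align*}
\Psi:(E\otimes M_0)\oplus(E'\otimes M_1)&\longrightarrow(E\otimes M_1)\oplus(E'\otimes M_0),\\
w\otimes m_0&\longmapsto w\otimes am_0+g^*w\otimes m_0,\\
w'\otimes m_1&\longmapsto gw'\otimes m_1+w'\otimes bm_1 .
\end{align*}
Since $y_0y_2=y_1^2$, the modules $M_i$ can be graded by $X^*(\tT)$ so that $a$ has
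degree $0$. Then $b$ has degree $\alpha$, while $g$ and $g^*$ have degree $\alpha/2$. After
twisting the four summands by characters of $\tT$, the map $\Psi$ is therefore
$\Gamma$-equivariant.

Along $g=\mathrm{diag}(z,1)$ we have $\Psi(w_2\otimes m_0)=\Psi(w_2'\otimes am_0)$ and
$\Psi(w_1'\otimes m_1)=\Psi(w_1\otimes bm_1)$. So the relations in the cokernel reduce to
\[
w_1'\otimes m_0=-w_1\otimes am_0,\qquad w_2\otimes m_1=-w_2'\otimes bm_1 .
\]
Hence the restriction of $\cv_t$ to this section is the free module
$(w_1\otimes M_1)\oplus(w_2'\otimes M_0)$. Every orbit of the variety $V\times_\ba U$ meets
the section. So $\cv_t$ is locally free of rank four, and it descends to $X$.

The same relations show that $\se$ kills the first summand and maps the second to
the first by $-a$. Likewise $\sff$ kills the second summand and maps the first to the
second by $-b$. Consequently
\[
c(\cv_t)=\langle a,b\rangle=t\,y_0\wedge y_3+(2-3t)\,y_1\wedge y_2 .
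\]
The $y_i$ form a basis of $\mathfrak p/\mathfrak p^2$, so the classes $[\cv_t]$ are
pairwise distinct.

\emph{Compactification.} Complete the cone of $U$ to a subdivision of the chamber by
adding smooth cones. A two-dimensional fan admits a strictly convex support
function, so the resulting compactification $X'$ is projective. Extend $\cv_t$ to an
equivariant reflexive sheaf on $X'$. The locus where this sheaf is not locally free
is stable and lies in the smooth part of $X'$, so it has codimension at least three.
All orbits of $X'$ have codimension at most two, so this locus is empty. The
extended bundles have distinct classes, because their restrictions to $X$ do.
\end{proof}

\end{document}
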